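\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}

\title{Orbit Data and the Derived Sets of Pisot Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least element of the $k$-th derived set of the Pisot numbers is $k^{1-o(1)}$. Earlier bounds placed it between $k^{1/2}$ and about $k/2$. For the proof, we extend orbit data from the Weyl spectrum to all Pisot numbers, and show that the Pisot numbers in a bounded interval come from finitely many lacunary families. We then show that a family whose generic limit is $\theta$ has $O_\varepsilon(\theta^{1+\varepsilon})$ independent orbit lengths.
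\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A real algebraic integer $\theta>1$ is a Pisot number if its other conjugates lie in the open unit disk. Salem \cite{Salem} proved that the set $S$ of Pisot numbers is closed, and Siegel \cite{Siegel} showed that its least element is $1.3247\ldots$. Put $S^{(0)}=S$, and let $S^{(k+1)}$ be the set of accumulation points of $S^{(k)}$. These derived sets are all nonempty, and their intersection is empty. Boyd and Mauldin \cite{BM} went on to determine the order type of $S$. The book \cite{Book} gives an account of the classical theory.

\vspace{1ex}
The rate at which $\min S^{(k)}$ tends to infinity has remained unknown. Dufresnoy and Pisot \cite{DP} obtained the lower bound $k^{1/4}$, and Boyd \cite{Boyd79} raised it to $k^{1/2}$ in 1979. In the other direction, Bertin \cite{Bertin} proved that $a\in S^{(2a-2)}$ for every integer $a\ge2$. McKee and Smyth \cite{MS} realized points of the same size by means of graphs. To our knowledge, the gap between the exponents $1/2$ and $1$ has not been narrowed since 1979. We close it.

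\begin{main}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\[ c_\varepsilon\, k^{1-\varepsilon}\ \le\ \min S^{(k)}\ \le\ \frac{k+3}{2}\qquad\text{for all }k\ge1. \]
In particular, $\log\min S^{(k)}/\log k\to1$ as $k\to\infty$.
\end{main}

The upper bound is Bertin's. The idea behind the lower bound comes from Kim's study \cite{Kim} of the Weyl spectrum, the set of dynamical degrees of plane birational maps. There an element of Weyl degree $d$ is encoded by its \textit{orbit data}: one of finitely many matrices, together with a list $(n_1,\dots,n_k)$ of orbit lengths. The characteristic polynomial is a fixed polynomial in $t,t^{n_1},\dots,t^{n_k}$. Accumulation points arise by sending orbit lengths to infinity, and Noether's equalities show that there are at most $3(d-1)$ lengths to send.

A general Pisot number comes with neither a Weyl group element nor Noether's equalities. The two theorems below replace them. For $\theta\in S$, let $P_\theta$ be the minimal polynomial, and put
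\[ Q_\theta(z)=z^{\deg P_\theta}P_\theta(1/z),\qquad f_\theta=P_\theta/Q_\theta. \]
Let $S_\delta$ be the set of Pisot numbers $\theta\le\delta$ with $P_\theta\ne\pm Q_\theta$. This omits from $S\cap[1,\delta]$ only finitely many numbers, namely roots of $t^2-at+1$.

\begin{thma}
For every $\delta$ there are finitely many pairs $(A,Q)$ of integer Laurent polynomials in several variables such that each $\theta\in S_\delta$ satisfies
\[ f_\theta(z)=\frac{A(z,z^{n_1},\dots,z^{n_k})}{Q(z,z^{n_1},\dots,z^{n_k})} \]
for one of these pairs and some integers $n_1,\dots,n_k$. Each Pisot number $\theta\le\delta$ is a root of a nonzero integer polynomial whose length is bounded in terms of $\delta$.
\end{thma}

Here the length is the sum of the absolute values of the coefficients. For $\delta<2$, such a description can be read from the known classification of small Pisot numbers; see \cite{Amara,Boyd96}.

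We call $(A,Q)$ a \textit{Pisot type of rank $k$} if none of its variables is redundant and it produces Pisot numbers along a generic sequence of lengths (see Definition \ref{D:type}). These numbers then converge to the Mahler measure of $Q$, which we call the \textit{limit} of the type.

\begin{thmb}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that a Pisot type of rank $k$ with limit $\theta$ satisfies $k\le C_\varepsilon\,\theta^{1+\varepsilon}$.
\end{thmb}

\begin{rem}
The Main Theorem determines the exponent of growth. It does not decide whether $\min S^{(k)}\ge ck$ for a constant $c>0$. We have not computed $c_\varepsilon$.
\end{rem}

\begin{rem}
The function $f_\theta$, and the use of Jensen's formula to bound norms from below, go back to \cite{Salem,DP}. Lemma \ref{L:atoms} is a form of the Dufresnoy--Pisot bound. Mahler measures in several variables were used to study limit points by Boyd \cite{Boyd81}. Our use of Hankel determinants follows the Borel--Dwork rationality criterion, and random restriction is borrowed from circuit complexity. The halving argument in Lemma \ref{L:interval} is modeled on one for matroids by Nelson and Norin \cite{NN}. Section \ref{S:squarefree} was suggested by the ultraproducts of polynomial rings of Erman, Sam and Snowden \cite{ESS}.
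\end{rem}

The sections proceed as follows. Section \ref{S:orbit} contains the proof of Theorem A and relates derived sets to ranks. Section \ref{S:squarefree} develops the algebra of polynomials in square-zero variables. In Section \ref{S:faces} we attach such a polynomial to each Pisot type. Theorem B and the Main Theorem are proved in Section \ref{S:hankel}.

\section{Orbit Data of Pisot Numbers}\label{S:orbit}

For a function $h$ on a compact torus with its Haar probability measure, we write $M(h)=\exp\int\log|h|$. Thus $M$ is multiplicative and $M(h)\le\|h\|_1\le\|h\|_2$. Every nonzero integer Laurent polynomial $h$ has $M(h)\ge1$.

Let $\theta\in S_\delta$. Then $|f_\theta|=1$ on the unit circle, and the only pole of $f_\theta$ in the closed unit disk is a simple pole at $1/\theta$. The Taylor coefficients of $f_\theta$ at $0$ are integers, and $f_\theta(0)\neq0$.

\subsection{Lacunary multiples}

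\begin{lem}\label{L:gap}
Let $\theta\in S_\delta$ and $U\in\Z[z^{\pm1}]$. If every Fourier coefficient of $Uf_\theta$ on the unit circle is at distance less than $1/(1+\theta)$ from $\Z$, then $Uf_\theta\in\Z[z^{\pm1}]$.
\end{lem}

\begin{proof}
The Fourier coefficients tend to $0$, so their nearest integers define $U'\in\Z[z^{\pm1}]$. Suppose $g=Uf_\theta-U'$ is nonzero. The function $(1-\theta z)g$ is holomorphic on $0<|z|\le1$, so its Laurent series at $0$ is its Fourier series. Its lowest coefficient is a nonzero integer. But this coefficient has the form $\hat g(n)-\theta\hat g(n-1)$, which has modulus less than $1$.
\end{proof}

\begin{prop}\label{P:lacunary}
There is $L=L(\delta)$ such that each $\theta\in S_\delta$ satisfies $Uf_\theta=U'$ for some nonzero $U,U'\in\Z[z^{\pm1}]$ with $\|U\|_2=\|U'\|_2\le L$.
\end{prop}

\begin{proof}
Fix integers $N>1+\delta$ and $J$ with $2J+1>3N^2$. Let $c(n)\in\mathbb R$ be the Fourier coefficients of $f_\theta$. Then $\nu(n)=c(n)^2$ is a probability measure on $\Z$.

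Given a finite set $\Phi\subset\Z$, choose independent uniform $u_a\in\{-J,\dots,J\}$ for $a\in\Phi$. Put $Y_n=\sum_a u_ac(n-a)$, and let $Z_n\in\Z/N\Z$ be the class of an integer nearest to $NY_n$. Suppose two different choices of $(u_a)$ give the same sequence $(Z_n)$. Then the difference $U$ of the two polynomials $\sum u_az^a$ satisfies the hypothesis of Lemma \ref{L:gap}. Moreover $\|Uf_\theta\|_2=\|U\|_2\le2J|\Phi|^{1/2}$. It therefore suffices to find $\Phi$, of size bounded in terms of $\delta$, for which $(Z_n)$ has entropy less than $|\Phi|\log(2J+1)$.

Put $\sigma_n=(1_\Phi*\nu)(n)$. By Hoeffding's inequality, $Z_n\ne0$ with probability at most $2\exp(-1/(8N^2J^2\sigma_n))$. Hence the entropy of $Z_n$ is at most $\min(\log N,C\sigma_n^2)$, where $C=C(\delta)$.

If $0\in B\subset\Z$ and $|B|\le b$, the $j$-fold sumset of $B$ has at most $(j+1)^b$ elements. So these sumsets cannot keep doubling, and one of them, $\Phi$, satisfies $|\Phi+B|\le2|\Phi|$ and $|\Phi|\le G(b)$ for a fixed function $G$. Choose $\eta>0$ with $4C\eta^2\le1$. Choose $1=t_0>t_1>\dots>0$ with
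\[ 4C\,G(1/t_i+1)\,t_{i+1}\le1. \]
For some $i\le1/\eta$, the part $\nu'$ of $\nu$ with values in $(t_{i+1},t_i]$ has mass at most $\eta$. Let $\nu''$ be the part with values at most $t_{i+1}$. Take $B=\{0\}\cup\{n:\nu(n)>t_i\}$, and take $\Phi$ as above. Young's inequality gives
\[ \sum_{n\notin\Phi+B}\sigma_n^2\le2\|1_\Phi*\nu'\|_2^2+2\|1_\Phi*\nu''\|_2^2\le2|\Phi|\eta^2+2|\Phi|^2t_{i+1}\le\frac{|\Phi|}{C}. \]
The entropy of $(Z_n)$ is thus at most $|\Phi|(2\log N+1)<|\Phi|\log(2J+1)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The polynomials $U$ and $U'$ have length at most $L^2$. Replacing each of their monomials by a new variable gives one of finitely many pairs $(A,Q)$. Since $Uf_\theta$ has no pole at $1/\theta$, we have $U(1/\theta)=0$. Reversing $U$ gives the last assertion.
\end{proof}

\subsection{Types and orbit lengths}
It is convenient to work without coordinates. Let $\Lambda$ be a lattice with a primitive vector $e_0$. We write $x^\lambda$ for the monomials of $\Z[\Lambda]$, and $z=x^{e_0}$. A system of \textit{orbit lengths} is a homomorphism $\gamma:\Lambda\to\Z$ with $\gamma(e_0)=1$. It sends $F\in\Z[\Lambda]$ to $F^\gamma\in\Z[z^{\pm1}]$ by $x^\lambda\mapsto z^{\gamma(\lambda)}$. A sequence $(\gamma_n)$ is \textit{generic} if, for each $\lambda\ne0$, we have $\gamma_n(\lambda)\ne0$ for all large $n$.

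\begin{defn}\label{D:type}
A \textit{type} is a tuple $\T=(\Lambda,e_0,A,Q)$ with $A,Q\in\Z[\Lambda]$ and $Q\ne0$. Its \textit{rank} is $\rank\Lambda-1$.
\begin{itemize}
\item $(\T,\gamma)$ is \textit{orbit data} for $\theta\in S_\delta$ if $Q^\gamma\ne0$ and $A^\gamma/Q^\gamma=f_\theta$. The set of such $\theta$ is denoted by $X_\delta(\T)$.
\item $\T$ is \textit{$\delta$-generic} if there is a generic sequence $(\gamma_n)$ such that each $(\T,\gamma_n)$ is orbit data for some $\theta_n\in S_\delta$.
\item $\T$ is \textit{reduced} if $A$ and $Q$ are coprime, and $A/Q\notin\Frac\Z[\Lambda']$ for every proper saturated sublattice $\Lambda'$ containing $e_0$.
\end{itemize}
A \textit{Pisot type} is a reduced type that is $\delta$-generic for some $\delta$.
\end{defn}

We use two published results. The first was conjectured by Schinzel and proved by Bombieri and Zannier; see \cite{BMZ}, and \cite[\S2]{ASZ} for the statement.

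\begin{thm}\label{T:BZ}
Let $A,Q\in\Z[\Lambda]$ be coprime. There is a finite set of nonzero vectors of $\Lambda$ such that $\gamma$ vanishes on one of them whenever $A^\gamma$ and $Q^\gamma$ have a common zero in $\C^*$ that is not a root of unity.
\end{thm}

\begin{thm}[Lawton \cite{Lawton}]\label{T:Lawton}
If $Q\in\Z[\Lambda]$ is nonzero and $(\gamma_n)$ is generic, then $M(Q^{\gamma_n})\to M(Q)$.
\end{thm}

\begin{lem}\label{L:limit}
Let $\T$ be $\delta$-generic, with $\gamma_n$ and $\theta_n$ as in Definition \ref{D:type}. Then $\theta_n$ converges to $\theta(\T):=M(Q/\gcd(A,Q))$. In particular, $1.32<\theta(\T)\le\delta$.
\end{lem}

\begin{proof}
We may assume that $A$ and $Q$ are coprime. By Gauss's lemma, $Q^{\gamma_n}=g_nQ_{\theta_n}$ and $A^{\gamma_n}=g_nP_{\theta_n}$ with $g_n\in\Z[z^{\pm1}]$. For large $n$, specialization preserves the contents of $A$ and $Q$, so $g_n$ is primitive. By Theorem \ref{T:BZ}, its zeros in $\C^*$ are roots of unity. Thus $M(g_n)=1$ and $M(Q^{\gamma_n})=\theta_n$. Now apply Theorem \ref{T:Lawton}.
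\end{proof}

We call $\theta(\T)$ the \textit{limit} of $\T$.

\begin{eg}
Let $k\ge1$ and $a=k+2$, and put
\[ Q=1-az+w_1+\dots+w_k,\qquad A=w_k\,Q(z^{-1},w_1^{-1},\dots,w_k^{-1}). \]
For $2\le n_1<\dots<n_k$, Rouch\'e's theorem shows that $Q(z,z^{n_1},\dots,z^{n_k})$ has exactly one zero in the closed unit disk. This zero lies in $(0,1)$, so the polynomial is some $Q_\theta$. We obtain a Pisot type of rank $k$ and limit $k+2$. Hence the exponent $1$ in Theorem B cannot be lowered.
\end{eg}

\subsection{Derived sets}
For a saturated sublattice $I\subset\Lambda$, let $\T/I$ be the image of $\T$ in $\Lambda/I$. It is a type if $e_0$ stays primitive and $Q$ stays nonzero. This holds if $I\subset\ker\gamma$ for some orbit data $(\T,\gamma)$.

\begin{prop}\label{P:derived}
If $k\ge1$ and $S^{(k)}$ contains a number smaller than $\delta$, then there is a Pisot type of rank at least $k$ and limit at most $\delta$.
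\end{prop}

\begin{proof}
We first show, by induction on the rank, that each $X_\delta(\T)$ is covered by finitely many sets $X_\delta(\T')$ with $\T'$ reduced and $\delta$-generic. Cancelling $\gcd(A,Q)$, and then passing to a sublattice $\Lambda'$ as in Definition \ref{D:type}, can only enlarge $X_\delta(\T)$. So we may assume that $\T$ is reduced. Suppose it is not $\delta$-generic. Since $\Lambda$ is countable, there are finitely many primitive vectors $\lambda$ such that every $\gamma$ occurring in orbit data vanishes on one of them. Then $X_\delta(\T)$ is covered by the sets $X_\delta(\T/\Z\lambda)$, and the induction applies.

By Theorem A, $S_\delta$ is therefore a finite union of sets $X_\delta(\T)$ with $\T$ reduced and $\delta$-generic. One of them has nonempty $k$-th derived set. For this $\T$, put
\[ Y_j=\{\theta(\T/I):\ \T/I\text{ is a $\delta$-generic type of rank at least }j\}. \]
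Taking $I=\ker\gamma$ shows that $X_\delta(\T)\subset Y_0$. We claim that the accumulation points of $Y_j$ lie in $Y_{j+1}$. This gives $Y_k\neq\emptyset$, and hence $\rank\T\ge k$.

Let $y_n=\theta(\T/I_n)$ be distinct points of $Y_j$ converging to $y$, with $\rank\T/I_n\ge j$. After passing to a subsequence, each $\lambda\in\Lambda$ lies in almost all of the $I_n$ or in only finitely many. The vectors of the first kind form a saturated sublattice $I$. It is finitely generated and the $I_n$ are distinct, so $I\subsetneq I_n$ for large $n$.

Enumerate $\Lambda=\{\lambda_1,\lambda_2,\dots\}$. By Lemma \ref{L:limit}, there is orbit data $(\T/I_n,\gamma_n)$ for a number within $1/n$ of $y_n$, such that $\gamma_n(\lambda_i)\ne0$ whenever $i\le n$ and $\lambda_i\notin I_n$. The sequence $(\gamma_n)$ is generic on $\Lambda/I$. By Lemma \ref{L:limit} again, $y=\theta(\T/I)\in Y_{j+1}$.
\end{proof}

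\section{Square-free Polynomials}\label{S:squarefree}

Let $V$ be a set and $K$ a field of characteristic $0$. We denote by $R(V,K)$ the graded ring of formal sums
\[ P=\sum_\alpha P_\alpha y^\alpha,\qquad P_\alpha\in K, \]
where $\alpha$ runs over finite subsets of $V$ of bounded size. The product $y^\alpha y^\beta$ is $y^{\alpha\cup\beta}$ if $\alpha\cap\beta=\emptyset$, and is $0$ otherwise. For finite $V$ this ring is $K[y_i:i\in V]/(y_i^2)$.

We call $\alpha$ a \textit{monomial} of $P$ if $P_\alpha\neq0$. For $P$ homogeneous of positive degree, $\mu(P)$ is the largest number of pairwise disjoint monomials of $P$. The restriction $P|_T$ is obtained by setting $y_i=0$ for $i\notin T$.

\subsection{Negligible polynomials}
Fix a family of subsets of $V$, called \textit{small}, that contains the finite sets and is closed under subsets and finite unions. We say that $P$ is \textit{negligible} if $P|_{V\setminus Z}=0$ for some small $Z$. Let $\Rb(V,K)$ be the quotient of $R(V,K)$ by the ideal of negligible elements, and let $[P]$ be the class of $P$. Removing a small set from $V$ does not change this quotient.

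\begin{lem}\label{L:domain}
Let $P$ and $G$ be homogeneous. If $[P]\ne0$ and $G\neq0$, then $PG\ne0$. Moreover, $\Rb(V,K)$ is an integral domain.
\end{lem}

\begin{proof}
Write $\Rb=\Rb(V,K)$. For a finite set $\alpha\subset V$, expand $P=\sum_{\beta\subset\alpha}P^{(\beta)}y^\beta$ with $P^{(\beta)}\in R(V\setminus\alpha,K)$. Then
\[ \Phi_\alpha(P)=\sum_{\beta\subset\alpha}[P^{(\beta)}]\,y^\beta \]
defines a ring homomorphism into $\Rb\otimes_KR(\alpha,K)$. The constant term of $\Phi_\alpha(P)$ is $[P]$.

Suppose first that $[P]$ is not nilpotent, and let $\alpha$ be a monomial of $G$. The localization of $\Rb$ at $[P]$ is a nonzero ring. Over it, $\Phi_\alpha(P)$ is a unit, and $\Phi_\alpha(G)$ is nonzero because its top coefficient lies in $K^*$. Hence $PG\ne0$. The same argument applies after removing any small set, so $[P]$ is not a zero divisor in $\Rb$.

It remains to prove that $[P]\ne0$ is not nilpotent. We use induction on $\deg P$; the case of degree $0$ is clear. Suppose $[P]^r=0$ with $r\ge2$ minimal. After removing a small set, $P^r=0$. Let $\alpha$ be a monomial of $P$. Choose a minimal nonempty $\beta\subset\alpha$ with $[P^{(\beta)}]\ne0$; one exists because $P^{(\alpha)}\in K^*$. The coefficient of $y^\beta$ in $\Phi_\alpha(P)^r=0$ is $r[P]^{r-1}[P^{(\beta)}]$. By induction, $[P^{(\beta)}]$ is not a zero divisor. Hence $[P]^{r-1}=0$, a contradiction.
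\end{proof}

\begin{cor}\label{C:injective}
For positive integers $D,E,n$ there is $h_0=h_0(D,E,n)$ with the following property, for all $V$ and $K$. If $q$ is homogeneous of degree $D$ with $\mu(q)\ge h_0$, and $G\ne0$ is homogeneous of degree $E$, then $q^nG\ne0$.
\end{cor}

\begin{proof}
Otherwise, take an ultraproduct of counterexamples with $\mu(q)\to\infty$, and declare the finite sets to be small. This gives $[q]\ne0$, $G\ne0$ and $q^nG=0$, contrary to Lemma \ref{L:domain}.
\end{proof}

The next lemma says that the ratio of a geometric progression is a polynomial.

\begin{lem}\label{L:ratio}
Let $P_n\in R(V,K)$, $n\ge0$, be homogeneous of degree $E+nD$, with $[P_n][P_0]^{n-1}=[P_1]^n$ for all $n\ge1$. Let $V=T\sqcup T'$, where neither $P_0|_T$ nor $P_0|_{T'}$ is negligible. Then there is a homogeneous $q\in R(T,K)$ of degree $D$ such that $[P_n|_T]=[q]^n[P_0|_T]$ for all $n$.
\end{lem}

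\begin{proof}
Put $K'=\Frac\Rb(T',K)$ and $\mathcal S=\Rb(T,K')$. Regard an element of $R(V,K)$ as a polynomial in the variables of $T$ with coefficients in $R(T',K)$, and multiply its part of degree $d$ in these variables by $t^d$. This defines a homomorphism $\Rb(V,K)\to\mathcal S[t]$. Let $p_n$ be the image of $[P_n]$. It has degree at most $E+nD$, and its coefficient of $t^{E+nD}$ is $[P_n|_T]$. Also $p_0(0)=[P_0|_{T'}]$ is a nonzero element of $K'$.

Thus $u=p_1/p_0$ lies in $\mathcal S[[t]]$, and its coefficient $u_d$ of $t^d$ is homogeneous of degree $d$. Over the field $\Frac\mathcal S$, the rational function $p_0u^n=p_n$ is a polynomial for every $n$. Therefore $u$ is a polynomial. Its degree is at most $D$, because $\deg p_0=E$. Comparing top coefficients gives $[P_1|_T]=u_D[P_0|_T]$ in $\mathcal S$.

Apply a $K$-linear projection $K'\to K$ to the coefficients of a representative of $u_D$. This gives $q$ with $[P_1|_T]=[q][P_0|_T]$. The assertion for all $n$ follows by cancellation in $\Rb(T,K)$.
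\end{proof}

\subsection{Norms}
Now let $V$ be finite and $K=\C$. We write $\|P\|$ for the maximum of $|\sum P_\alpha y^\alpha|$ over the closed unit polydisk. The first lemma is a variant of the known bound for the projection onto square-free monomials; compare \cite{OOS}.

\begin{lem}\label{L:projection}
Let $G$ be a measurable function on $(\mathbb R/2\pi N\Z)^V$ with $|G|\le1$. Suppose every frequency $(a_i)$ of $G$ has all $a_i\in\{0\}\cup[1,\infty)$. Then
\[ \Big\|\sum_{|\alpha|=n}\hat G(1_\alpha)\,y^\alpha\Big\|\le3^n, \]
where $1_\alpha$ is the indicator vector of $\alpha$.
\end{lem}

\begin{proof}
Let $n\ge1$, and color $V$ with $n$ colors. Translate all coordinates of color $c$ by $t_c$, multiply by $e^{-i(t_1+\dots+t_n)}$, and average over $t_1,\dots,t_n$. The result is bounded by $1$. It retains the frequencies whose entries in each color sum to $1$. By hypothesis, these are the $1_\alpha$ with $\alpha$ containing exactly one element of each color. Averaging over all colorings gives $n!/n^n\ge3^{-n}$ times the required polynomial.
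\end{proof}

\begin{lem}\label{L:power}
For positive integers $D,E,n$ there are $h$ and $c>0$ with the following property. Let $q,P\in R(V,\C)$ be homogeneous of degrees $D$ and $E$, and let $\Xi>0$ satisfy $\sum_\alpha|q_\alpha|\le\Xi$. Let $\alpha_0,\alpha_1,\dots,\alpha_m$, with $m>h$, be disjoint subsets of $V$ of sizes $E,D,\dots,D$. Let $\sigma$ be the sum of the $m-h$ smallest of the numbers $|q_{\alpha_1}|,\dots,|q_{\alpha_m}|$. Then
\[ \|q^nP\|\ \ge\ c\,\sigma^{n+E}\,\Xi^{-E}\,|P_{\alpha_0}|. \]
\end{lem}

\begin{proof}
Put $h=D(D+1)h_0$, with $h_0$ as in Corollary \ref{C:injective}. We may assume that $\sigma>0$ and $|q_{\alpha_1}|\ge\dots\ge|q_{\alpha_m}|$. Divide the indices $1,\dots,m$ into $h$ groups according to their residues modulo $h$. In each group, the numbers $|q_{\alpha_i}|$ have sum at least $\rho:=\sigma/h$.

We first pass to a bounded set $Y$ of variables, namely $\tau_{a,1},\dots,\tau_{a,D}$ for each group $a$, and $\tau_{0,1},\dots,\tau_{0,E}$. Order the elements of each $\alpha_i$. Define a ring homomorphism $\iota:R(V,\C)\to R(Y,\C)$ as follows.
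\begin{itemize}
\item For $i$ in group $a$, the $r$-th variable of $\alpha_i$ goes to $\xi_{i,r}\tau_{a,r}$, where $|\xi_{i,r}|=1$.
\item The $r$-th variable of $\alpha_0$ goes to $\tau_{0,r}$.
\item All other variables go to $0$.
\end{itemize}
By Cauchy's inequality, the coefficients of $\iota(G)$ are bounded by $\|G\|$.

Choose the $\xi_{i,r}$ at random, independently for different $i$, and uniformly subject to $q_{\alpha_i}\prod_r\xi_{i,r}=|q_{\alpha_i}|$. A monomial that meets some $\alpha_i$ in a proper nonempty subset then contributes $0$ on average. So the coefficient of $\tau_{a,1}\cdots\tau_{a,D}$ in $\iota(q)$ has mean at least $\rho$. It depends only on the phases in group $a$. Hence we can fix the phases so that $q'=\iota(q)$ has $h$ disjoint monomials with coefficients of modulus at least $\rho$. All coefficients of $q'$ are bounded by $\Xi$, and $P'=\iota(P)$ has a coefficient equal to $P_{\alpha_0}$.

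Next we rescale the variables. Choose $s\in(0,1]^Y$ maximizing $\prod_ys_y$ subject to $|q'_\beta|s^\beta\le\rho/2$ for all $\beta$. Call $\beta$ \textit{tight} if equality holds. Every $y$ with $s_y<1$ lies in a tight set, so $s_y\ge\rho/(2\Xi)$ for all $y$. At least $h$ variables have $s_y<1$, one in each of the monomials just found.

Let $Z$ be the union of a maximal family of disjoint tight sets. For $t>1$ close to $1$, multiply $s_y$ by $t^{-D}$ if $y\in Z$, and by $t$ if $y\notin Z$ and $s_y<1$. The constraints still hold, because every tight set meets $Z$. Maximality of the product forces $h\le(D+1)|Z|$. Thus there are at least $h_0$ disjoint tight sets.

The polynomial $q''=(2/\rho)\,q'(s\tau)$ therefore has all coefficients of modulus at most $1$, and it has $h_0$ disjoint monomials with coefficients of modulus $1$. Such polynomials form a compact subset of $R(Y,\C)$. By Corollary \ref{C:injective}, multiplication by $(q'')^n$ is bounded below in degree $E$ by a constant $c'=c'(D,E,n)>0$, in the norm given by the largest coefficient. Applying this to $P'(s\tau)$, and using $s_y\le1$, we obtain
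\[ \|q^nP\|\ge c'\,(\rho/2)^n\,(\rho/2\Xi)^E\,|P_{\alpha_0}|. \qedhere \]
\end{proof}

\section{Faces of a Pisot Type}\label{S:faces}

Throughout this section, $\T=(\Lambda,e_0,A,Q)$ is a Pisot type of rank $k\ge1$ with limit $\theta=M(Q)$. We put $f=A/Q$, write $\Lambda=\Z e_0\oplus\Gamma$, and denote by $w^\lambda$ the monomials with $\lambda\in\Gamma$.

We use the following consequence of Jensen's formula. Let $F\ne0$ be a Laurent polynomial and $\ell$ an integral linear form on its exponents. Let $F_\ell$ be the sum of the terms of $F$ on which $\ell$ is smallest. Then
\begin{equation}\label{E:jensen}
M(F_\ell)\le M(F).
\end{equation}
Equality holds only if, for almost every point $x$ of the torus, the Laurent polynomial in $t$ obtained by $x^\lambda\mapsto t^{\ell(\lambda)}x^\lambda$ has no zero in $0<|t|<1$. We also note that a nonzero $F\in\Z[z^{\pm1}]$ with $F(1/\theta)=0$ has $M(F)\ge\theta$.

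\subsection{The Fourier expansion}
Take $\gamma_n$ and $\theta_n$ as in Definition \ref{D:type}. For nonzero $\lambda\in\Gamma$ and $j\in\Z$ we eventually have $\gamma_n(\lambda-je_0)\neq0$, so $|\gamma_n(\lambda)|\to\infty$. After passing to a subsequence, the condition $\gamma_n(\lambda)\to+\infty$ defines the positive elements of a total order on $\Gamma$. On any finite set, this order is induced by $\gamma_n$ for large $n$.

\begin{lem}\label{L:fourier}
We have $|f|=1$ almost everywhere on the torus. Let $f=\sum_\lambda f_\lambda(z)w^\lambda$ be the Fourier expansion in $w$. The set $\{\lambda:f_\lambda\neq0\}$ has rank $k$, and it lies in a monoid generated by finitely many positive elements. The coefficient $f_0$ is a rational function with a pole at $1/\theta$.
\end{lem}

\begin{proof}
The Laurent polynomial $A(x)A(x^{-1})-Q(x)Q(x^{-1})$ vanishes under every $\gamma_n$, so it is zero. Hence $|f|=1$.

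Multiply $A$ and $Q$ by a monomial so that $Q=Q_0(z)+\sum_{\lambda>0}Q_\lambda(z)w^\lambda$ with $Q_0\neq0$. Since $A^{\gamma_n}$ and $Q^{\gamma_n}$ have the same order at $z=0$, the polynomial $A$ has the same form. Now $Q^{\gamma_n}\to Q_0$ locally uniformly in $0<|z|<1$, so $Q_0(1/\theta)=0$. Choose $\ell$ on $\Gamma$ positive on all nonzero exponents of $A$ and $Q$. Then
\[ \theta\le M(Q_0)\le M(Q)=\theta, \]
so equality holds in \eqref{E:jensen}. For almost every $(z,w)$, the rational function $t\mapsto f(z,t^\ell w)$ thus has no pole in the open unit disk, and it has modulus $1$ on the circle. Its Taylor series is therefore its Fourier series. Consequently the Fourier expansion of $f$ is the formal expansion of $A/Q$ in positive powers of $w$, and $f_0=A_0/Q_0$.

If the set $\{\lambda:f_\lambda\ne0\}$ had rank less than $k$, then $f$ would be invariant under a subtorus of positive dimension fixing $z$. This is impossible because $\T$ is reduced.

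Finally, $M(Q_0)=\theta$ shows that $1/\theta$ is the only zero of $Q_0$ in $0<|z|<1$. The Laurent series of $f_0$ at $0$ is the coefficientwise limit of those of $f_{\theta_n}$. So $f_0$ is holomorphic at $0$, and $f_0(0)$ is a nonzero integer. Also $|f_0|\le1$ on the circle. If $f_0$ had no pole at $1/\theta$, we would get $\|f_0\|_2\ge|f_0(0)|\ge1$. Parseval's identity would then give $f=f_0$, contrary to $k\ge1$.
\end{proof}

Let $\Sigma\subset\Gamma$ be the monoid generated by $\{\lambda:f_\lambda\ne0\}$. We now allow some of the variables $w$ to join $z$ in the coefficient ring.

\begin{lem}\label{L:base}
Let $\Gamma=\Gamma_1\oplus\Gamma_2$. Suppose the projection $\Sigma_2$ of $\Sigma$ to $\Gamma_2$ lies in a monoid generated by finitely many vectors of an open half-space. Put $B=\Z[\Z e_0\oplus\Gamma_1]$, and let $f=\sum_{\kappa\in\Sigma_2}f_{[\kappa]}w^\kappa$ be the Fourier expansion in the variables of $\Gamma_2$. Then there are a ring $B^+\subset\Frac B$ and a nonconstant irreducible $\pi\in B$, with valuation $v$, such that:
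\begin{enumerate}
\item all $f_{[\kappa]}$ lie in $B^+$, and $M(b)\ge\theta^{v(b)}$ for every nonzero $b\in B^+$;
\item the formal inverse $1/f=\sum_{\kappa\in\Sigma_2}g_{[\kappa]}w^\kappa$ satisfies $v(g_{[\kappa]})\ge0$ for all $\kappa$, and $v(g_{[0]})=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integral linear form $\ell$ on $\Gamma_2$ that is positive on the given generators and injective on the $\Gamma_2$-exponents of $Q$. Multiply $A$ and $Q$ by a monomial so that $Q$ is a nonzero $Q_{[0]}\in B$ plus terms with $\ell>0$. Compare Fourier coefficients in $Qf=A$. We find that $A$ has the same form, that $f_{[0]}=A_{[0]}/Q_{[0]}$, and, by induction on $\ell(\kappa)$, that
\[ f_{[\kappa]}\in B^+:=B[1/Q_{[0]}]. \]
By \eqref{E:jensen}, $M(Q_{[0]})\le\theta$.

Write $f_{[0]}=A'/Q'$ in lowest terms. In the total order on $\Gamma$, the lowest term of $f_{[0]}$ is $f_0(z)$, which has a pole at $1/\theta$. So the lowest term of $Q'$ vanishes at $z=1/\theta$. The same then holds for some irreducible factor $\pi$ of $Q'$. This factor is nonconstant, and $M(\pi)\ge\theta$ by \eqref{E:jensen}.

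It follows that $Q_{[0]}=\pi u$ with $M(\pi)=\theta$ and $M(u)=1$. In particular $\pi\nmid u$. Also $\pi\nmid A_{[0]}$, because $\pi\mid Q'$. A nonzero $b\in B^+$ has the form $\pi^{v(b)}b'/u^j$ with $b'\in B$, which proves (1). For (2), expand $1/f=Q/A$ and use $v(A_{[0]})=0$.
\end{proof}

An \textit{atom} of $\Sigma$ is a nonzero element that is not a sum of two nonzero elements of $\Sigma$. The atoms generate $\Sigma$, and $f_\lambda\ne0$ for each atom $\lambda$.

\begin{lem}\label{L:atoms}
The monoid $\Sigma$ has at most $\theta^4$ atoms. In particular, $k\le\theta^4$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L:base} with $\Gamma_1=0$. For an atom $\lambda$ we have $f_\lambda=-g_{[\lambda]}/g_{[0]}^2$. Hence $\|f_\lambda\|_2\ge M(f_\lambda)\ge\theta^{-2}$. On the other hand, $\sum_\lambda\|f_\lambda\|_2^2=1$.
\end{proof}

\subsection{Independent variables}
For faces $F_0\subset F_1$ of a pointed polyhedral cone, $F_1/F_0$ denotes the image of $F_1$ modulo the span of $F_0$.

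\begin{lem}\label{L:interval}
A pointed polyhedral cone $C$ of dimension $k\ge1$ with $m$ extreme rays has faces $F_0\subset F_1$ such that $F_1/F_0$ is simplicial of dimension at least $k/(1+\log_2m)$.
\end{lem}

\begin{proof}
Suppose all simplicial quotients $F_1/F_0$ have dimension at most $r$. We prove $m\ge2^{k/r-1}$ by induction on $k$. Let $F$ be a maximal simplicial face, so that $1\le\dim F\le r$. If $F=C$, the inequality is clear.

Otherwise, consider the faces of dimension $\dim F+1$ containing $F$. None is simplicial, so each has at least two extreme rays outside $F$. Any two of them meet in $F$. These faces correspond to the extreme rays of $C/F$, so $C/F$ has at most $m/2$ extreme rays. It has dimension at least $k-r$, and it satisfies the same hypothesis as $C$. The induction applies.
\end{proof}

\begin{prop}\label{P:variables}
There are a finite set $V$ and data $B,B^+,v$ as in Lemma \ref{L:base}, together with an element $\varphi\in R(V,K)$, where $K=\Frac B$, with the following properties.
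\begin{enumerate}
\item $c\,k/(\log\theta)^2-1\le|V|\le\theta^4$, where $c>0$ is absolute.
\item The coefficients of $\varphi$ lie in $B^+$, and $\varphi_{\{i\}}\ne0$ for all $i\in V$.
\item The inverse $\psi=1/\varphi$ satisfies $v(\psi_\alpha)\ge0$ for all $\alpha$, and $v(\psi_\emptyset)=1$.
\item Let $F_n$ be the homogeneous part of $\varphi$ of degree $n$. Then $\|F_n(x)\|\le3^n$ for almost every point $x$ of the torus of $B$.
\end{enumerate}
Here $F_n(x)\in R(V,\C)$ is obtained by evaluating the coefficients at $x$.
\end{prop}

\begin{proof}
Put $b=\lceil4\log_2\theta\rceil$. Apply Lemma \ref{L:interval} to the cone generated by $\Sigma$. We get faces $C_0\subset C_1$ and linear coordinates $a_1,\dots,a_r\ge0$ on the simplicial cone $C_1/C_0$, with $r\ge k/(b+1)$. The \textit{support} of an atom in $C_1$ is the set of $j$ for which $a_j>0$. Each singleton is the support of some atom.

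Keep each index $j$ independently with probability $1/2$. The expected number of atoms whose support has more than $b$ elements and is entirely kept is at most $\theta^42^{-b}\le1$. Discard one index from each such support. We find a set $J$ with $|J|\ge r/2-1$ such that every support contained in $J$ has at most $b$ elements.

For $j\in J$, consider the atoms whose support contains $j$ and lies in $J$. Let $\lambda_j$ be one for which $a_j$ is smallest, and rescale $a_j$ so that $a_j(\lambda_j)=1$. Join $j$ to the other elements of the support of $\lambda_j$. In the resulting graph, any $t$ vertices span at most $(b-1)t$ edges. So there is an independent set $V\subset J$ with $|V|\ge|J|/(2b)$. Together with $|V|\le k\le\theta^4$, this gives (1).

Define two more faces by
\[ G_1=C_1\cap\{a_j=0\text{ for }j\notin J\},\qquad G_0=G_1\cap\{a_j=0\text{ for }j\in V\}. \]
The $a_i$, $i\in V$, are coordinates on $G_1/G_0$. By construction,
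\begin{equation}\label{E:coordinates}
a_i(\lambda_j)=\delta_{ij}\quad(i,j\in V),\qquad a_i(\Sigma\cap G_1)\subset\{0\}\cup[1,\infty)\quad(i\in V).
\end{equation}
Let $\Gamma_1$ be the intersection of $\Gamma$ with the span of $G_0$, and choose a complement $\Gamma_2$. Since $G_0$ is a face, Lemma \ref{L:base} applies. Let $\kappa_i\in\Sigma_2$ be the projection of $\lambda_i$, and put $\kappa_\alpha=\sum_{i\in\alpha}\kappa_i$ for $\alpha\subset V$.

Send $w^{\kappa_\alpha}$ to $y^\alpha$, and send every other $w^\kappa$ with $\kappa\in\Sigma_2$ to $0$. Since $G_1$ is a face, \eqref{E:coordinates} shows that $\kappa+\kappa'=\kappa_\alpha$ in $\Sigma_2$ exactly when $\kappa=\kappa_\beta$ and $\kappa'=\kappa_{\alpha\setminus\beta}$ for some $\beta\subset\alpha$. So we have defined a ring homomorphism $K[[\Sigma_2]]\to R(V,K)$. Let $\varphi$ be the image of $f$. Then (2) and (3) follow from Lemma \ref{L:base} and from $f_{\lambda_i}\ne0$.

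For almost every $x$, the function $f(x,\cdot)$ on the torus of $\Gamma_2$ is bounded by $1$. Averaging over a subtorus keeps this bound and removes the frequencies outside $G_1/G_0$. In the coordinates $a_i$, the remaining frequencies have a common denominator and satisfy \eqref{E:coordinates}. Lemma \ref{L:projection} now gives (4).
\end{proof}

\section{Hankel Determinants and the Rank}\label{S:hankel}

We keep the notation of Proposition \ref{P:variables}. Properties (2)--(4) persist when $\varphi$ is restricted to a subset of $V$. Define
\[ H_s^{(n)}=\det\,(F_{n+i+j})_{0\le i,j<s}\in R(V,K),\qquad H_0^{(n)}=1. \]
This element is homogeneous of degree $s(n+s-1)$.

\subsection{Vanishing on a large subset}

\begin{lem}\label{L:hankel}
Let $s,n\ge1$ and $d=s(n+s-1)$. The coefficients of $H_s^{(n)}$ lie in $B^+$ and have valuation at least $-(n+2s-1)$. Moreover, $\|H_s^{(n)}(x)\|\le s!\,9^d$ for almost every $x$.
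\end{lem}

\begin{proof}
Put $N=n+2s-1$. Form the lower triangular $N\times N$ Toeplitz matrices of the homogeneous parts of $\varphi$ and of $\psi$. They are inverse to each other, and the second has determinant $\psi_\emptyset^N$. Up to sign, $H_s^{(n)}$ is the minor of the first on its last $s$ rows and first $s$ columns. By Jacobi's formula for the minors of an inverse, it equals $\pm\psi_\emptyset^{-N}$ times a minor of the second. This proves the bound on the valuation.

Each of the $s!$ products in the determinant, computed in the ordinary polynomial ring, is bounded by $3^d$ on the polydisk. By Lemma \ref{L:projection}, its square-free part has norm at most $9^d$.
\end{proof}

\begin{lem}\label{L:restriction}
Let $\varepsilon>0$ and let $s\ge4/\varepsilon$ be an integer. There is $V'\subset V$ with
\[ |V'|\ge\theta^{-\varepsilon}|V|/162-(s!)^2 \]
such that $H_s^{(n)}|_{V'}=0$ for all $n\ge1$.
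\end{lem}

\begin{proof}
Put $d=s(n+s-1)$. By Lemmas \ref{L:base} and \ref{L:hankel}, each nonzero coefficient of $H_s^{(n)}$ has $L^2$ norm at least $\theta^{-(n+2s-1)}$. By Parseval's identity, the number of monomials of $H_s^{(n)}$ is at most
\[ (s!)^2\,81^d\,\theta^{2(n+2s-1)}\le(s!)^2\,(81\,\theta^{\varepsilon})^d. \]
Keep each variable independently with probability $\theta^{-\varepsilon}/162$. The expected number of surviving monomials, summed over all $n\ge1$, is at most $(s!)^2\sum_n2^{-s(n+s-1)}\le(s!)^2$. Remove one variable from each of them.
\end{proof}

\subsection{The rank bound}

\begin{proof}[Proof of Theorem B]
Suppose the theorem fails. Then there are $\varepsilon>0$ and Pisot types of ranks $k_j$ and limits $\theta_j$ with $k_j\ge j\,\theta_j^{1+3\varepsilon}$. By Lemma \ref{L:atoms}, $\theta_j\to\infty$. Put $m_j=\lceil\theta_j^{1+\varepsilon}\rceil$. Proposition \ref{P:variables} and Lemma \ref{L:restriction} give sets $V_j$, fields $K_j$ and elements $\varphi_j$ such that $|V_j|/m_j\to\infty$. They also give an integer $s_0$, independent of $j$, such that $H_{s_0}^{(n)}=0$ on $V_j$ for all $n\ge1$.

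Fix a nonprincipal ultrafilter. Statements about ``almost all $j$'' and limits in $j$ refer to it. Let $V$ and $K$ be the ultraproducts of the $V_j$ and the $K_j$. A subset of $V$ is \textit{small} if it lies in the ultraproduct of sets $Z_j\subset V_j$ with $|Z_j|=O(m_j)$. A sequence of homogeneous polynomials $G_j\in R(V_j,K_j)$ of a fixed positive degree defines an element $G\in R(V,K)$. A maximal family of disjoint monomials meets every monomial, so
\begin{equation}\label{E:large}
[G]\ne0\quad\text{if and only if}\quad\mu(G_j)/m_j\to\infty.
\end{equation}
In this way we regard $F_n$ and $H_s^{(n)}$ as elements of $R(V,K)$. When working with a single $j$, we omit the subscript.

\vspace{1ex}
\noindent\textit{Step 1: no $F_n$ is negligible.}
Fix $j$, and let $V^0$ be the set of variables $i$ with $v(\varphi_{\{i\}})\ge-1$. For these, $\|\varphi_{\{i\}}\|_1\ge M(\varphi_{\{i\}})\ge1/\theta$. Since
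\[ \sum_i|\varphi_{\{i\}}(x)|=\|F_1(x)\|\le3, \]
we get $|V^0|\le3\theta$.

For $i\notin V^0$, the formula $\varphi_{\{i\}}=-\psi_{\{i\}}/\psi_\emptyset^2$ gives $v(\psi_{\{i\}})=0$. Let $\alpha$ be a set of $n$ variables outside $V^0$. Expanding $1/\psi$ as a geometric series gives
\[ \psi_\emptyset^{\,n+1}\varphi_\alpha\equiv(-1)^n\,n!\prod_{i\in\alpha}\psi_{\{i\}}\not\equiv0\pmod\pi. \]
Here $v(n!)=0$, because $\pi$ is irreducible and nonconstant. So every such $\alpha$ is a monomial of $F_n$, and $[F_n]\ne0$ by \eqref{E:large}.

\vspace{1ex}
\noindent\textit{Step 2: a geometric progression.}
Let $s\ge0$ be the least integer such that $[H_{s+1}^{(n)}]=0$ for all large $n$, say for $n\ge n_0\ge1$. It exists because $H_{s_0}^{(n)}=0$, and $s\ge1$ by Step 1. The Desnanot--Jacobi identity reads
\[ H_s^{(n)}H_s^{(n+2)}-\big(H_s^{(n+1)}\big)^2=H_{s+1}^{(n)}H_{s-1}^{(n+2)}. \]
Put $P_n=H_s^{(n_0+n)}$ for $n\ge0$. Then $[P_n][P_{n+2}]=[P_{n+1}]^2$ in the domain $\Rb(V,K)$. If some $[P_n]$ were zero, all later ones would be, contrary to the choice of $s$. Hence the $[P_n]$ are nonzero and form a geometric progression. The degree of $P_n$ is $E+ns$, where $E=\deg P_0\ge1$.

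\vspace{1ex}
\noindent\textit{Step 3: the ratio.}
For each $j$, take a largest family of disjoint monomials of $P_0P_1$, and let $T_j$ be the union of half of them. Let $T$ be the ultraproduct of the $T_j$. By \eqref{E:large}, $P_0P_1$ is not negligible on $T$ or on its complement. Lemma \ref{L:ratio} gives $q\in R(T,K)$ of degree $s$ with
\[ [P_n|_T]=[q]^n[P_0|_T]\quad\text{for all }n, \]
and $[q]\ne0$. After removing $O(m_j)$ elements from $T_j$, we have $P_1=qP_0$ exactly on $T$.

Choose a monomial $\beta\subset T$ of $P_0^{s+1}$, and let $\Delta$ be its coefficient. Put $W=T\setminus\beta$, and let $\alpha\subset W$ have $s$ elements. On the variables of $\alpha\cup\beta$, write $P_0=a+b$ with $a=P_0|_\beta$. Then $a^{s+1}=\Delta y^\beta$ and $b^{s+1}=0$. Multiplying $P_1=qP_0$ by $\sum_{i=0}^sa^{s-i}(-b)^i$, we find that
\begin{equation}\label{E:formula}
\Delta\,q_\alpha\quad\text{is the coefficient of $y^{\alpha\cup\beta}$ in}\quad P_1\sum_{i=0}^sa^{s-i}(-b)^i.
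\end{equation}
This formula makes sense for almost all $j$. It defines polynomials $q_j\in R(W_j,K_j)$ whose ultraproduct is $q|_W$.

By Lemma \ref{L:hankel}, the coefficients of $P_0(x)$ and $P_1(x)$ are bounded uniformly in $j$. Since $|W_j|\le\theta_j^4$, it follows from \eqref{E:formula} that, for almost every $x$,
\begin{equation}\label{E:xi}
\sum_\alpha|q_\alpha(x)|\le\Xi(x):=C\theta^{4s}/|\Delta(x)|,
\end{equation}
with $C$ independent of $j$. By Lemmas \ref{L:base} and \ref{L:hankel}, there is $c_0$, independent of $j$ and $n$, such that
\begin{equation}\label{E:lower}
M(\Delta)\ge\theta^{-c_0},\qquad M(p)\ge\theta^{-n-c_0}\ \text{ for each nonzero coefficient $p$ of }P_n.
\end{equation}

\vspace{1ex}
\noindent\textit{Step 4: comparison of sizes.}
Put $c_1=E(4s+c_0)+c_0$, and fix an integer $n>(c_0+c_1)/\varepsilon$. From now on, $O(1)$ denotes a bound independent of $j$ and $x$, which may depend on $n$.

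After removing $O(m_j)$ further variables from $W_j$, we have $P_n=q^nP_0$ on $W_j$ for almost all $j$. On $W_j$, both $\mu(q)/m_j$ and $\mu(P_0)/m_j$ tend to infinity. So, writing $m=m_j$, we can choose pairwise disjoint sets $\alpha_0,W^1,\dots,W^m\subset W_j$ as follows. The set $\alpha_0$ is a monomial of $P_0$. Each $W^i$ is the union of one monomial of $P_0$ and $h_0(s,E,n)$ disjoint monomials of $q$. Put
\[ \rho_i(x)=\max_{\alpha\subset W^i}|q_\alpha(x)|. \]

By Corollary \ref{C:injective}, $P_n|_{W^i}$ has a nonzero coefficient $p$. The sets $W^i$ have bounded size, so $|p(x)|\le O(1)\,\rho_i(x)^n$. By \eqref{E:lower},
\begin{equation}\label{E:rho}
\int\log\rho_i\ \ge\ -(1+c_0/n)\log\theta-O(1).
\end{equation}

Let $h$ be the constant of Lemma \ref{L:power} for $(s,E,n)$. Let $\sigma(x)$ be the sum of the $m-h$ smallest of the numbers $\rho_i(x)$. The other $h$ numbers are at most $\Xi(x)$, so the inequality of the arithmetic and geometric means gives
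\[ \log\sigma\ \ge\ \log(m-h)+\frac1{m-h}\Big(\sum_{i=1}^m\log\rho_i-h\log\Xi\Big). \]
We integrate, and use \eqref{E:xi}, \eqref{E:lower}, \eqref{E:rho} and $m\ge\theta^{1+\varepsilon}$. As $j\to\infty$,
\begin{equation}\label{E:below}
\int\log\sigma\ \ge\ \big(\varepsilon-c_0/n-o(1)\big)\log\theta.
\end{equation}

On the other hand, fix $x$ and choose $\alpha_i\subset W^i$ attaining $\rho_i(x)$. Apply Lemma \ref{L:power} to the restrictions of $q(x)$ and $P_0(x)$ to $W_j$. Since $\|P_n(x)\|=O(1)$ by Lemma \ref{L:hankel}, we get
\[ (n+E)\log\sigma(x)\ \le\ E\log\Xi(x)-\log|(P_0)_{\alpha_0}(x)|+O(1). \]
Integrating, and using \eqref{E:xi} and \eqref{E:lower}, gives
\begin{equation}\label{E:above}
\int\log\sigma\ \le\ (c_1/n)\log\theta+O(1).
\end{equation}
Since $\theta_j\to\infty$, the bounds \eqref{E:below} and \eqref{E:above} imply $\varepsilon\le(c_0+c_1)/n$. This contradicts the choice of $n$.
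\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\theta=\min S^{(k)}$. Proposition \ref{P:derived}, with $\delta=2\theta$, gives a Pisot type of rank at least $k$ and limit at most $2\theta$. By Theorem B, $k\le C_\varepsilon(2\theta)^{1+\varepsilon}$. Since $1/(1+\varepsilon)\ge1-\varepsilon$, the lower bound follows.

For the upper bound, put $a=\lceil k/2\rceil+1$. Bertin's theorem \cite{Bertin} (see also \cite{MS}) gives $a\in S^{(2a-2)}\subset S^{(k)}$, and $a\le(k+3)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amara} M. Amara, \textit{Ensembles ferm\'es de nombres alg\'ebriques}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{83} (1966), 215--270.

\bibitem{ASZ} F. Amoroso, M. Sombra and U. Zannier, \textit{Unlikely intersections and multiple roots of sparse polynomials}, Math. Z. \textbf{285} (2017); arXiv:1412.8059.

\bibitem{Bertin} M.-J. Bertin, \textit{Ensembles d\'eriv\'es des ensembles $\Sigma_{q,h}$ et de l'ensemble $S$ des PV-nombres}, Bull. Sci. Math. (2) \textbf{104} (1980), 3--17.

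\bibitem{Book} M.-J. Bertin, A. Decomps-Guilloux, M. Grandet-Hugot, M. Pathiaux-Delefosse and J.-P. Schreiber, \textit{Pisot and Salem Numbers}, Birkh\"auser, Basel, 1992.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \textit{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), no. 19, Art. ID rnm057.

\bibitem{Boyd79} D. W. Boyd, \textit{On the successive derived sets of the Pisot numbers}, Proc. Amer. Math. Soc. \textbf{73} (1979), 154--156.

\bibitem{Boyd81} D. W. Boyd, \textit{Speculations concerning the range of Mahler's measure}, Canad. Math. Bull. \textbf{24} (1981), 453--469.

\bibitem{Boyd96} D. W. Boyd, \textit{On beta expansions for Pisot numbers}, Math. Comp. \textbf{65} (1996), 841--860.

\bibitem{BM} D. W. Boyd and R. D. Mauldin, \textit{The order type of the set of Pisot numbers}, Topology Appl. \textbf{69} (1996), 115--120.

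\bibitem{DP} J. Dufresnoy and C. Pisot, \textit{Sur les d\'eriv\'es successifs d'un ensemble ferm\'e d'entiers alg\'ebriques}, Bull. Sci. Math. (2) \textbf{77} (1953), 129--136.

\bibitem{ESS} D. Erman, S. V Sam and A. Snowden, \textit{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019), 413--439.

\bibitem{Kim} K. Kim, \textit{Salem/Pisot numbers in the Weyl spectrum}, arXiv:2312.17729.

\bibitem{Lawton} W. M. Lawton, \textit{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory \textbf{16} (1983), 356--362.

\bibitem{MS} J. McKee and C. Smyth, \textit{Salem numbers, Pisot numbers, Mahler measure, and graphs}, Experiment. Math. \textbf{14} (2005), 211--229.

\bibitem{NN} P. Nelson and S. Norin, \textit{The smallest matroids with no large independent flat}, Electron. J. Combin. \textbf{28} (2021).

\bibitem{OOS} J. Ortega-Cerd\`a, M. Ouna\"ies and K. Seip, \textit{The Sidon constant for homogeneous polynomials}, preprint, 2009.

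\bibitem{Salem} R. Salem, \textit{A remarkable class of algebraic integers. Proof of a conjecture of Vijayaraghavan}, Duke Math. J. \textbf{11} (1944), 103--108.

\bibitem{Siegel} C. L. Siegel, \textit{Algebraic integers whose conjugates lie in the unit circle}, Duke Math. J. \textbf{11} (1944), 597--602.

\end{thebibliography}

\end{document}
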